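\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\dnw}{{\downarrow}}
\newcommand{\upw}{{\uparrow}}
\newcommand{\es}{\varnothing}

\begin{document}

\title{Embedding amalgams of partition lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an infinite set of cardinality $\kappa$. We prove that the partition lattice $\Eq\Omega$ contains the coproduct of $2^\kappa$ copies of itself amalgamated over any sublattice $A$ such that $\kappa^{\card A}=\kappa$, in particular over any finite sublattice. This cardinality bound is optimal for every $\kappa$. For countable $\Omega$, we characterize all the sublattices over which the amalgam embeds. These results answer two questions by F. Wehrung.
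\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an infinite set, of cardinality $\kappa$. By Whitman's Theorem \cite{Whit}, the lattice $\Eq\Omega$ of equivalence relations on $\Omega$ contains a copy of every lattice with at most $\kappa$ elements. Much less is known about its sublattices of cardinality $2^\kappa$. After de Bruijn's work on symmetric groups \cite{Brui}, Bergman asked whether $\Eq\Omega$ contains a coproduct of two copies of itself (see \cite{Berg}). Wehrung \cite{Wehr} proved that it contains a coproduct of $2^\kappa$ copies, with or without identification of the zeros. He left two questions open. Can the units be identified instead of the zeros? More generally, does the amalgam $(\Eq\Omega)\amalg_A(\Eq\Omega)$ over a sublattice $A$ embed into $\Eq\Omega$? We know of no later progress on either question. For groups, a related problem, in which the embedding must fix the amalgamated subgroup, is studied in \cite{Berg09}.

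The first answer is positive and the second is negative in general. We prove that the amalgam embeds for all sublattices with at most $\lambda$ elements if{f} $\kappa^\lambda=\kappa$ (Theorem~\ref{T:Sharp}). Thus it embeds for every finite $A$, and Wehrung's theorem is the case $A=\{0\}$.

For countable $\Omega$ we treat every sublattice. Call an interval $[\alpha,\beta]$ of $\Eq\Omega$ \emph{thin}, with \emph{main block} $V$, if $V$ is a block of $\beta$, the relations $\alpha$ and $\beta$ agree outside $V$, and $\alpha$ has only finitely many non-singleton blocks in $V$. We prove (Theorem~\ref{T:Main}) that the amalgam over $A$ embeds if{f} the following three conditions hold.
\begin{itemize}
\item[(C1)] $A$ is closed under all nonempty joins and meets of $\Eq\Omega$.
\item[(C2)] Every ascending sequence in $A$ eventually lies in a thin interval contained in $A$.
\item[(C3)] For each atom $e$ lying below a member of $A$, let $e^A$ be the least such member. One can choose compact elements $f(e)\leq e^A$ so that, for each $y\in\Eq\Omega$, only finitely many $e$ satisfy both $f(e)\leq y$ and $e^A\nleq y$.
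\end{itemize}
In particular, if $A$ is countable, or satisfies a nontrivial lattice identity, then the amalgam embeds if{f} $A$ is finite (Corollary~\ref{C:Finite}).

As in \cite{Wehr}, the positive results rest on Dean's description of the free lattice on a partial lattice, on J\'onsson's representation theorem, and on approximation by compact elements. We replace the single ideal lattice used there by $\kappa$ closure systems, each of which reflects the failure of some inequalities of the amalgam. The necessity of (C1)--(C3) comes from automatic continuity: for countable $\Omega$, every endomorphism of $\Eq\Omega$ preserves nonempty joins and meets. One of the resulting obstructions (Lemma~\ref{L:Zigzag}) develops the mechanism of \cite[Example~5.3]{Wehr}, which is credited there to Gr\"atzer and Schmidt.

\section{Basic concepts}

Our general reference is \cite{GLT2}. Lattices are nonempty, and homomorphisms need not preserve bounds. Ideals and filters are allowed to be empty.

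For $W\subseteq\Omega$, let $\gen{W}$ be the equivalence relation generated by $W\times W$, and put $x|_W=x\wedge\gen{W}$. An \emph{edge} is an atom $e=\gen{p,q}$ of $\Eq\Omega$, and $e\subseteq W$ means that $p,q\in W$. A point is \emph{$x$-isolated} if its $x$-block is a singleton. The other points form the \emph{support} $\supp x$. We call $x$ \emph{finite} if its support is finite; these are the compact elements of $\Eq\Omega$. We say that $x$ \emph{saturates} a set if that set is a union of $x$-blocks. By shortening paths, one obtains
\begin{equation}\label{Eq:Mod}
(x\vee b)|_W=x|_W\vee b\qquad\text{whenever }b\leq\gen{W}.
\end{equation}

\begin{lemma}[J\'onsson]\label{L:Jons}
Every algebraic lattice with more than one element and at most $\kappa$ compact elements has a complete embedding into $\Eq\Omega$.
\end{lemma}

This is the outcome of the construction in \cite{Jons}; see also \cite[Section~IV.4]{GLT2} and \cite[Corollary~6.2]{Wehr}. That construction uses only finite joins of distances, so the distances may be taken in the join-semilattice of compact elements (cf.\ \cite{RTW}). The lemma applies to nontrivial products of at most $\kappa$ such lattices, and to nontrivial intervals of $\Eq\Omega$. Hence every bounded sublattice of $\Eq\Omega$ with more than one element has a $0,1$-embedding into $\Eq\Omega$.

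\begin{lemma}[de Bruijn, Bergman]\label{L:Berg}
Let $A$ be a sublattice of $\Eq\Omega$. If the amalgam over $A$ of $n$ copies of $\Eq\Omega$ embeds into $\Eq\Omega$ for each positive integer $n$, then so does the amalgam of $2^\kappa$ copies.
\end{lemma}

\begin{proof}
The amalgam $H(I)$ of $I$ copies is a functor of the set $I$, and each element of $H(I)$ comes from some $H(n)$ with $n$ finite. For such a functor, $H(2^\kappa)$ embeds into $H(\omega)^\kappa$, and $H(\omega)$ embeds into $\prod_{0<n<\omega}H(n)$, by \cite[Theorem~3.1 and Lemma~3.3]{Berg}. Now use Lemma~\ref{L:Jons}.
\end{proof}

\section{Ideals and filters of an amalgam}

Let $I$ be a nonempty finite set and let $\eta_i\colon A\to\Eq\Omega$, for $i\in I$, be lattice embeddings. We denote by $M$ the coproduct of $I$ copies of $\Eq\Omega$ amalgamated along the $\eta_i$, and by $\iota_i\colon\Eq\Omega\to M$ the coprojections. For $u\in M$ we put
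\[
\cI_i(u)=\{x\mid\iota_ix\leq u\},\qquad\cF_i(u)=\{x\mid u\leq\iota_ix\}.
\]
An \emph{o-ideal} is a family $(J_i\mid i\in I)$ of ideals of $\Eq\Omega$ whose \emph{traces} $\eta_i^{-1}[J_i]$ are all equal. \emph{O-filters} are defined dually. Inclusions and intersections of such families are taken componentwise. The families $\cI(u)=(\cI_i(u)\mid i\in I)$ and $\cF(u)=(\cF_i(u)\mid i\in I)$ are an o-ideal and an o-filter, respectively.

The lattice $M$ is free on the partial lattice formed by the union of the copies. So Dean's theorem \cite{Dean}, recalled in \cite[Section~3]{Wehr}, gives the following facts.
\begin{itemize}
\item Each $\iota_i$ is an embedding. For $i\neq j$, we have $\iota_ix\leq\iota_jy$ if{f} $x\leq\eta_ia$ and $\eta_ja\leq y$ for some $a\in A$.
\item $\cI(u\wedge v)=\cI(u)\cap\cI(v)$, and $\cI(u\vee v)$ is the least o-ideal containing $\cI(u)$ and $\cI(v)$. The dual statements hold for $\cF$.
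\end{itemize}

\section{An embedding criterion}

In this section $\mu$ is an infinite regular cardinal such that $\kappa^{<\mu}=\kappa$. A set is \emph{small} if it has fewer than $\mu$ elements, and a relation is small if its support is. An o-filter is small if each of its components is generated by a small set of small relations. There are at most $\kappa$ small subsets of $\Omega$, small relations, and small o-filters. The words ``for all large $W$'' mean ``for all small $W\subseteq\Omega$ containing a certain small set''.

For a filter $F$, let $F|_W$ be the filter generated by $\{x|_W\mid x\in F\}$. It contains $F$, and it decreases as $W$ increases. We use the same notation componentwise for o-filters. We say that $W$ \emph{separates} an element $t\in M$ from a set $T\subseteq M$ if
\[
\cF_i(t)|_W\cap\cI_i(w)=\es\quad\text{for all }i\in I\text{ and all }w\in T\text{ such that }t\nleq w.
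\]
Consider the following conditions.
\begin{itemize}
\item[(a)] Each $\cI_i(u)$ and each $\cF_i(u)$ is generated by a small set.
\item[(b)] For each $u\in M$, every small subset of $\Omega$ is contained in a small set $W$ such that $\cF(u)|_W$ is an o-filter.
\item[(c)] There is a set $G$ of at most $\kappa$ maps $g$, each assigning a small set $g(i,c)$ to every $i\in I$ and every small relation $c$, with the following property: for each finite $T\subseteq M$, there is $g\in G$ such that every $g(i,c)$ separates $\iota_ic$ from $T$.
\end{itemize}
Under (a), the ideals and filters in question have small directed generating sets, which we call \emph{bases}, and the o-filters provided by (b) are small.

\begin{lemma}\label{L:Large}
Assume \textup{(a)}, and let $t,t'\in M$.
\begin{enumerate}
\item If $T\subseteq M$ is finite, then all large $W$ separate $t$ from $T$.
\item If a small o-filter $F$ contains $\cF(t\vee t')$, then $\cF(t)|_W\cap\cF(t')|_{W'}\subseteq F$ for all large $W$ and $W'$.
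\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $t\nleq w\in T$. If $x$ and $y$ belong to bases of $\cF_i(t)$ and $\cI_i(w)$, then $x\nleq y$. Put into $W$ both points of a pair in $x\setminus y$, for all such $w$, $i$, $x$, $y$.

(2) Fix $i$. We may assume that $\cF_i(t)$ and $\cF_i(t')$ are nonempty, so that $F_i$ contains a small relation $c$. Let $x$ and $x'$ belong to bases of these two filters. The relation $c\wedge(x\vee x')$ is small and belongs to $F_i$. Choosing a path for each of its pairs, we see that it lies below $x|_W\vee x'|_{W'}$ for all large $W$ and $W'$. As there are fewer than $\mu$ pairs $(x,x')$, the assertion follows.
\end{proof}

\begin{lemma}\label{L:Crit}
If \textup{(a)}, \textup{(b)}, and \textup{(c)} hold, then $M$ embeds into $\Eq\Omega$.
\end{lemma}

\begin{proof}
A \emph{code} consists of a map $g\in G$ and a finite binary rooted tree, subject to the following requirements. Each inner node is marked $\vee$ or $\wedge$, and each node $s$ is labeled by a small o-filter $F_s$. If $s$ has children $s'$ and $s''$, then $F_{s'}\cap F_{s''}\subseteq F_s$ in case $s$ is marked $\vee$, while $F_{s'},F_{s''}\subseteq F_s$ in case $s$ is marked $\wedge$. Up to isomorphism there are at most $\kappa$ codes.

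We attach to each code a closure system. Its points are the nodes of the tree together with the \emph{basic points}. The latter are the triples $s=(i,c,F_s)$, where $c$ is a small relation and $F_s$ is an o-filter of the form $\cF(\iota_ic)|_W$ for a small $W\supseteq g(i,c)$. A set $X$ of points is \emph{closed} if it obeys three rules.
\begin{itemize}
\item[(R1)] If $s',s''\in X$ are basic points with the same index $i$, then $X$ contains every point $s$ such that $F_{s'}\cap F_{s''}\subseteq F_s$.
\item[(R2)] If both children of a $\vee$-node belong to $X$, then so does the node.
\item[(R3)] If one child of a $\wedge$-node belongs to $X$, then so does the node.
\end{itemize}
The closed sets form an algebraic lattice $D$ with at most $\kappa$ compact elements.

For $x\in\Eq\Omega$, the set $\psi_i(x)=\{s\mid x\in(F_s)_i\}$ is closed. The map $\psi_i$ preserves binary meets, and $\psi_i\eta_i$ does not depend on $i$. To see that $\psi_i$ preserves joins, let $s\in\psi_i(x\vee y)$. Since $(F_s)_i$ contains a small relation below $x\vee y$, there are small $c'\leq x$ and $c''\leq y$ with $c'\vee c''\in(F_s)_i$. Then $\cF(\iota_ic'\vee\iota_ic'')\subseteq F_s$. By (b) and Lemma~\ref{L:Large}(2), there are basic points $s'=(i,c',F_{s'})$ and $s''=(i,c'',F_{s''})$ with $F_{s'}\cap F_{s''}\subseteq F_s$. As $s'\in\psi_i(x)$ and $s''\in\psi_i(y)$, rule (R1) gives $s\in\psi_i(x)\vee\psi_i(y)$. So the $\psi_i$ induce a homomorphism $\psi\colon M\to D$.

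By Lemma~\ref{L:Jons}, it suffices to find, for any $u\nleq v$ in $M$, a code such that $\psi(u)\nsubseteq\psi(v)$. Write $u$ and $v$ as lattice terms in elements of the form $\iota_ix$. Let $T$ be the set of values of the subterms of $v$, and choose $g$ for $T$ as in (c). For the tree, take the parse tree of $u$, and let $t_s\in M$ be the value of the subterm at the node $s$. Working from the root to the leaves, choose o-filters $F_s=\cF(t_s)|_{W_s}$, where $W_s$ is small and separates $t_s$ from $T$, so as to obtain a code. This is possible by (b) and Lemma~\ref{L:Large}: use part (2) of that lemma at a $\vee$-node, and take $W_{s'},W_{s''}\supseteq W_s$ at a $\wedge$-node. By (R2), (R3), and induction, $s\in\psi(t_s)$ for every node $s$. In particular, the root belongs to $\psi(u)$.

Put $t_s=\iota_ic$ for each basic point $s=(i,c,F_s)$. Our choices ensure that for every point $s$, every $j\in I$, and every $w\in T$,
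\begin{equation}\label{Eq:Gen}
(F_s)_j\cap\cI_j(w)\neq\es\quad\text{implies}\quad t_s\leq w.
\end{equation}
For $w\in T$, the set $X_w=\{s\mid t_s\leq w\}$ clearly obeys (R2) and (R3). It also obeys (R1): if $(i,c',F')$ and $(i,c'',F'')$ belong to $X_w$ and $F'\cap F''\subseteq F_s$, then $c'\vee c''\in(F_s)_i\cap\cI_i(w)$, and \eqref{Eq:Gen} applies. Now $\psi(w)\subseteq X_w$ for every subterm $w$ of $v$, by induction. Indeed, the case $w=\iota_ix$ follows from \eqref{Eq:Gen}, while $X_{w'}\cap X_{w''}=X_{w'\wedge w''}$ and $X_{w'}\cup X_{w''}\subseteq X_{w'\vee w''}$. Since $u\nleq v$, the root does not belong to $X_v$, hence it does not belong to $\psi(v)$.
\end{proof}

\section{Amalgamation over small sublattices}

\begin{theorem}\label{T:Small}
Let $A$ be a lattice such that $\kappa^{\card A}=\kappa$. If finitely many lattices $B_i$ contain $A$ as a sublattice and embed into $\Eq\Omega$, then their amalgam over $A$ embeds into $\Eq\Omega$.
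\end{theorem}

\begin{proof}
Regard each $B_i$ as a sublattice of a copy $L_i$ of $\Eq\Omega$, and let $N$ be the amalgam of the $B_i$. As in \cite[Lemma~4.2]{Wehr}, the amalgam $M$ of the $L_i$ over $A$ is the amalgam of the lattices $N\amalg_{B_i}L_i$ over $N$. So $N$ embeds into $M$, by the amalgamation property for lattices. It remains to verify (a)--(c) for $M$. We take $\mu=\aleph_0$ if $A$ is finite, and $\mu=(\card A)^+$ otherwise. Thus $A$ is small.

(a) By duality it suffices to treat ideals, and we argue by induction on $u$. The ideal $\cI_j(\iota_ix)$ is principal if $j=i$, and it is generated by a subset of $\eta_j[A]$ otherwise. The intersection of two ideals is generated by the meets of the elements of their bases. Finally, let $J$ be the o-ideal generated by a family $(J'_i)$ of ideals, and let $H$ be the trace of $J$. The ideals generated by the sets $J'_i\cup\eta_i[H]$ all have trace $H$, so they are the components of $J$. This settles the case of a join.

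(b) For all large $W$, the following holds for every $i$, every $x$ in a base of $\cF_i(u)$, and every $a\in A$: if $x\nleq\eta_ia$, then $x|_W\nleq\eta_ia$. For such $W$, the filters $\cF_i(u)|_W$ and $\cF_i(u)$ have the same trace.

(c) Let $G$ consist of the maps $g_W(i,c)=W\cup\supp c$, for small $W$. Given $T$, Lemma~\ref{L:Large}(1) provides a small $W$ that separates every element of $A$ from $T$. Let $w\in T$, and suppose that $\cF_j(\iota_ic)|_{g_W(i,c)}$ meets $\cI_j(w)$. If $j=i$, then $c\in\cI_i(w)$. If $j\neq i$, then $(\eta_ja)|_W\in\cI_j(w)$ for some $a\in A$ above $\iota_ic$, whence $a\leq w$. In both cases $\iota_ic\leq w$.
\end{proof}

\begin{example}\label{Ex:Chain}
Let $\lambda$ be the least cardinal such that $\kappa^\lambda>\kappa$. There is a chain $A\subseteq\Eq\Omega$ of order type $\lambda$ such that $(\Eq\Omega)\amalg_A(\Eq\Omega)$ does not embed into $\Eq\Omega$.
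\end{example}

\begin{proof}
As $\lambda\leq\kappa$ and $\kappa^{<\lambda}=\kappa$, we may identify $\Omega$ with the set of all sequences in $\kappa$ of length less than $\lambda$. For $\xi<\lambda$, let $\Omega_\xi$ be the set of sequences of length at most $\xi$, and put $A=\{\gen{\Omega_\xi}\mid\xi<\lambda\}$. For $b\colon\lambda\to\kappa$, let $x_b=\gen{Y_b}$, where $Y_b$ is the set of proper initial segments of $b$.

No member of $A$ lies above $x_b$, so $\iota_1x_b\nleq\iota_21$. If $b\neq b'$, then $x_b\wedge x_{b'}$ lies below a member of $A$, so $\iota_1x_b\wedge\iota_1x_{b'}\leq\iota_21$. An embedding $\varphi$ into $\Eq\Omega$ would thus give $\kappa^\lambda$ pairwise disjoint nonempty subsets $\varphi(\iota_1x_b)\setminus\varphi(\iota_21)$ of $\Omega\times\Omega$, which is impossible.
\end{proof}

Theorem~\ref{T:Small}, Lemma~\ref{L:Berg}, and Example~\ref{Ex:Chain} together give the following.

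\begin{theorem}\label{T:Sharp}
For an infinite set $\Omega$ of cardinality $\kappa$ and a cardinal $\lambda\geq1$, the following are equivalent:
\begin{enumerate}
\item $\kappa^\lambda=\kappa$.
\item $(\Eq\Omega)\amalg_A(\Eq\Omega)$ embeds into $\Eq\Omega$ for every sublattice $A$ of $\Eq\Omega$ with $\card A\leq\lambda$.
\item The amalgam of $2^\kappa$ copies of $\Eq\Omega$ over $A$ embeds into $\Eq\Omega$ for every sublattice $A$ of $\Eq\Omega$ with $\card A\leq\lambda$.
\end{enumerate}
\end{theorem}

Taking $A=\{1\}$ and $A=\{0,1\}$, and using the remark after Lemma~\ref{L:Jons}, we obtain an answer to the first question of \cite{Wehr}.

\begin{corollary}
For every infinite set $\Omega$, the coproduct of two copies of $\Eq\Omega$ in the category of $1$-lattices, and their coproduct in the category of $0,1$-lattices, have $0,1$-embeddings into $\Eq\Omega$.
\end{corollary}

\section{Endomorphisms of the countable partition lattice}\label{S:Endo}

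From now on $\Omega$ is countable, $A$ is a sublattice of $\Eq\Omega$, and each $\eta_i$ is the inclusion map.

\begin{lemma}\label{L:Auto}
Every endomorphism $\varphi$ of $\Eq\Omega$ preserves nonempty joins and nonempty meets.
\end{lemma}

\begin{proof}
Take $\Omega=\omega$. For each infinite $Y\subseteq\omega$, choose a one-to-one map $r\colon\omega\setminus Y\to Y$ with $r(n)>n$, and let $m_Y$ be the relation whose non-singleton blocks are the sets $\{n,r(n)\}$. Then $m_Y\vee\gen{Y}=1$. If $Y\cap Z$ is finite, then so is $m_Y\wedge m_Z$, because the larger point of a common two-element block lies in $Y\cap Z$.

Let $s\in\varphi(1)$. For each $Y$ in an uncountable almost disjoint family, the two points of $s$ are joined by a path whose steps lie alternately in $\varphi(m_Y)$ and $\varphi\gen{Y}$. There are only countably many paths, so one of them serves for two distinct sets $Y$ and $Z$. Thus $s\in\varphi(c)$ for the finite relation $c=(m_Y\wedge m_Z)\vee\gen{Y\cap Z}$.

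It follows that the filter $\{x\mid s\in\varphi(x)\}$ has a least element, and that this element is finite. So $\varphi$ preserves nonempty meets and directed joins, hence all nonempty joins.
\end{proof}

We fix some notation for a sublattice $A$ satisfying (C1). Its bounds are $0_A$ and $1_A$. For $x\leq1_A$, let $x^A$ be the least member of $A$ above $x$. For $x\geq0_A$, let $x_A$ be the largest member of $A$ below $x$. The map $x\mapsto x^A$ preserves nonempty joins. The elements $c^A$ with $c$ finite are called \emph{finitely generated}. They are the compact elements of $A$, there are countably many of them, and each member of $A$ is the join of an ascending sequence of them.

\begin{lemma}\label{L:Nec}
Suppose that $M=(\Eq\Omega)\amalg_A(\Eq\Omega)$ embeds into $\Eq\Omega$. Then the following statements hold.
\begin{enumerate}
\item $A$ satisfies \textup{(C1)}.
\item Each $\cI_i(u)$ and each $\cF_i(u)$ is empty or principal.
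\item If $x,y\leq1_A$ and $x^A=y^A$, then $x$ is the join of those finite $c\leq x$ for which there is a finite $d\leq y$ with $c^A=d^A$.
\item $A$ satisfies \textup{(C3)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\colon M\to\Eq\Omega$ be an embedding. Lemma~\ref{L:Auto} applies to the maps $\varphi_i=\varphi\iota_i$, and (2) follows at once. If $z$ is a nonempty join or meet of members of $A$, then $\varphi_1(z)=\varphi_2(z)$. So $\iota_1z=\iota_2z$, that is, $z\in A$. This proves (1).

(3) Put $t=\iota_1x\wedge\iota_2y$. Since $(\upw x,\upw y)$ is an o-filter, it equals $\cF(t)$. For finite $W$, put $t_W=\iota_1(x|_W)\wedge\iota_2(y|_W)$ and write $\cF(t_W)=(\upw c_W,\upw d_W)$. Then $c_W\leq x$ and $d_W\leq y$ are finite, and $c_W^A=d_W^A$. Moreover, $\varphi(t)=\bigcup_W\varphi(t_W)\subseteq\varphi_1(\bigvee_Wc_W)$. Hence $\bigvee_Wc_W\in\cF_1(t)=\upw x$.

(4) Put $\widehat{y}=\varphi_1(y)\cap\varphi_2(y)$ for $y\in\Eq\Omega$. Let $s\in\varphi_1(1)$ and let $e\leq1_A$ be an edge. We claim that there is a finite $c(s,e)\leq e^A$ such that
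\begin{equation}\label{Eq:Cut}
s\in\varphi_1(x)\vee\widehat{c(s,e)}\quad\text{for every coatom }x\text{ such that }e\nleq x.
\end{equation}
Choose a finite $W$ with $e\subseteq W$ and $s\in\varphi_1\gen{W}$. For $x$ as above, $x|_W\vee e=\gen{W}$, so $s\in\varphi_1(x|_W)\vee\varphi_1(e^A)$. Now $\varphi_1(e^A)=\varphi_2(e^A)$ is the directed union of the $\widehat{c}$ for finite $c\leq e^A$, and $x|_W$ takes only finitely many values. The claim follows.

Enumerate the pairs in $\varphi_1(1)$ as $s_k$ and the edges below $1_A$ as $e_n$, and put $f(e_n)=\bigvee_{k\leq n}c(s_k,e_n)$. Suppose that for some $y$ there is an infinite set $E$ of edges $e$ with $f(e)\leq y$ and $e^A\nleq y$. Put $z=y_A$ if $y\geq0_A$, and $z=0$ otherwise. No member of $E$ lies below $z$, so $E$ defines a loopless multigraph on the blocks of $z$. This multigraph has a vertex of infinite degree or an infinite matching. In either case, there is a coatom $x\geq z$ such that $e\nleq x$ for infinitely many $e\in E$.

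Both components of $\cI(\iota_1y\wedge\iota_2y)$ equal $\dnw y_A$, or both are empty. So this o-ideal is contained in $\cI(\iota_1x)$, and therefore $\iota_11\nleq\iota_1x\vee(\iota_1y\wedge\iota_2y)$. Thus some $s_k$ does not belong to $\varphi_1(x)\vee\widehat{y}$. This contradicts \eqref{Eq:Cut} for any $e_n\in E$ with $n\geq k$ and $e_n\nleq x$.
\end{proof}

\section{Thin intervals}

Assume (C1). We call $\gamma\in A$ \emph{tame} if it belongs to a thin interval $[\theta,\beta]\subseteq A$ with $\theta$ finitely generated. Condition (C2) holds if{f} every member of $A$ is tame. Indeed, if the join of an ascending sequence is tame, then the corresponding $\theta$ lies below a term of the sequence. Conversely, suppose that a thin interval $[\alpha,\beta]\subseteq A$ contains a tail of an ascending sequence of finitely generated elements with join $\gamma$. If $c^A$ belongs to that tail, with $c$ finite, then $c^A=c\vee\alpha$, so $[c^A,\beta]$ is thin, and it contains $\gamma$.

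\emph{Throughout this section we assume that $(\Eq\Omega)\amalg_A(\Eq\Omega)$ embeds into $\Eq\Omega$.}

\begin{lemma}\label{L:OneBlock}
Let $B$ be a block of $\beta\in A$. If some finitely generated $a_0\leq\beta$ agrees with $\beta$ outside $B$, then $\beta$ is tame.
\end{lemma}

\begin{proof}
We may assume that $\beta$ is not finitely generated. Fix $o\in B$, and write $a_0=c_0^A$ with $c_0$ finite. The letter $a$ will range over the finitely generated elements of $A$ between $a_0$ and $\beta$. We are free to replace $a_0$ by any of them. We first show that the following statement is false.
\begin{itemize}
\item[($*$)] For every $a$, every finite $z$ with $c_0\leq z\leq a$, and every $p$ with $(p,o)\in a$, there is a finite $z'\leq\beta$ such that $z'\wedge a=z$ and $(p,o)\in(z')^A$.
\end{itemize}
Suppose that ($*$) holds. List the points of $B$ as $p_0,p_1,\dots$, so that each occurs with an even index and with an odd index. Put $z_0=z_1=c_0$. Recursively, put $a_{n+1}=(a_n\vee z_{n+1}\vee\gen{p_n,o})^A$, and obtain $z_{n+2}$ by applying ($*$) to $a_{n+1}$, $z_n$, and $p_n$. The relations $x=\bigvee_nz_{2n}$ and $y=\bigvee_nz_{2n+1}$ satisfy $x^A=y^A=\beta$. Moreover, $x\wedge a_{n+1}=z_n\leq a_n$ for even $n$, and $y\wedge a_{n+1}=z_n\leq a_n$ for odd $n$. So if $c\leq x$ and $d\leq y$ are finite and $c^A=d^A$, then $c^A\leq a_{n+1}$ implies $c^A\leq a_n$ for every $n$, whence $c\leq a_0$. By Lemma~\ref{L:Nec}(3), $x\leq a_0$. Thus $\beta=a_0$, a contradiction.

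Next we prove that $[a,\beta]\subseteq A$ for some $a$. Otherwise, every $a$ has an \emph{obstruction}, that is, an edge $e\subseteq B$ together with a pair $(q,q')\in e^A\setminus(e\vee a)$. Necessarily $q,q'\in B$ and $e\nleq a$. Call the obstruction \emph{detached} if neither $q$ nor $q'$ is related to $o$ by $e\vee a$. An obstruction at $a$ is also one at every smaller element, and it stays detached if it was so. Hence, after enlarging $a_0$, either every $a$ has a detached obstruction, or $a_0$ has none.

Let $a$, $z$, $p$ be as in ($*$). In the first case, take a detached obstruction at $a$ and put $E=\{e,\gen{p,q},\gen{q',o}\}$. In the second case, take any obstruction at $a$. It is not detached at $a_0$, so we may assume that $(q',o)\in e\vee a_0$. Then $(q,o)\notin e\vee a$, and we put $E=\{e,\gen{p,q}\}$. In both cases $E$ forms a forest on the blocks of $a$, so $z'=z\vee\bigvee E$ satisfies $z'\wedge a=z$. Also, $(z')^A$ contains $(p,q)$, $(q,q')$, and $(q',o)$. Thus ($*$) holds, a contradiction.

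We may therefore assume that $[a_0,\beta]\subseteq A$. Suppose that $a_0$ has infinitely many non-singleton blocks in $B$, and let $a$, $z$, $p$ be as in ($*$). Since $a$ is the join of $a_0$ and a finite relation, one of those blocks is a block of $a$ and misses $\{o,p\}\cup\supp z$. Pick distinct points $q,q'$ in it. Put $z'=z$ if $(p,o)\in z$, and $z'=z\vee\gen{p,q}\vee\gen{q',o}$ otherwise. This verifies ($*$) once more. Hence $[a_0,\beta]$ is thin.
\end{proof}

\begin{lemma}\label{L:Zigzag}
Let $S_1,S_2,\dots$ be pairwise disjoint subsets of a block $D$ of $\delta\in\Eq\Omega$. Suppose that for each $n\geq1$, some $a_n\in A$ below $\delta$ saturates all the $S_j$ with $j>n$ but does not saturate $S_n$. Let $\sigma_k$ be obtained from $\delta$ by splitting $D$ into the blocks
\[
S_k\cup S_{k+1},\quad S_{k+2}\cup S_{k+3},\quad\dots,\quad\text{and}\quad D\setminus\bigcup\nolimits_{j\geq k}S_j.
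\]
Then there are $m\geq1$ and an edge $\ell\leq1_A$ from $S_m$ to $S_{m+1}$ such that $\ell^A\leq\sigma_m$.
\end{lemma}

\begin{proof}
We have $a_k\leq\sigma_{k+1}$ and $\sigma_k<\sigma_k\vee a_k=\sigma_{k+2}$. Put $u=\iota_1\sigma_1\vee\iota_2\sigma_2$. By induction, $\cI_1(u)$ contains $J_1=\bigcup_{k\text{ odd}}\dnw\sigma_k$, and $\cI_2(u)$ contains $J_2=\bigcup_{k\text{ even}}\dnw\sigma_k$. If the conclusion fails, then each member of $A$ below $\sigma_k$ saturates every $S_j$ with $j\geq k$, so it lies below $\sigma_{k+1}$. Then $(J_1,J_2)$ is an o-ideal, hence it equals $\cI(u)$. As $J_1$ is not principal, this contradicts Lemma~\ref{L:Nec}(2).
\end{proof}

\begin{lemma}\label{L:Tame}
Every member of $A$ is tame.
\end{lemma}

\begin{proof}
Suppose otherwise. If the join of a nonempty chain in $A$ is tame, then so is some member of the chain. Hence there is a maximal non-tame element $\gamma$. Write $\gamma$ as the join of an ascending sequence $(\gamma_n\mid n<\omega)$ of finitely generated elements. In this proof, an unqualified ``block'' is a block of $\gamma$. A block is \emph{open at $n$} if it is not a block of $\gamma_n$, and \emph{always open} if it is open at every $n$.

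By Lemma~\ref{L:OneBlock}, at least two blocks are open at each $n$. So either two blocks are always open, or infinitely many are open at each $n$. In both cases we can split $\Omega$ into two unions of blocks, $\Omega_0$ and $\Omega_1$, each containing a block open at $n$ for every $n$.

\smallskip
\emph{Step 1: levels.}
Choose a base point in each block. The \emph{level} of a point is the least $n$ such that $\gamma_n$ relates it to the base point of its block. We can choose the base points so that the following holds.
\begin{itemize}
\item[($\dagger$)] If the level is bounded on a $\theta$-block $O$, where $\theta\in A$ is finitely generated, then for some $n$ the set $O$ meets only finitely many blocks open at $n$.
\end{itemize}
Indeed, only countably many sets $O$ violate the conclusion. Assign to the corresponding pairs $(O,n)$ distinct blocks $B$, with $B$ open at $n$ and meeting $O$. Then choose the base point of $B$ so that some point of $O\cap B$ has level greater than $n$.

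The level is unbounded on $\Omega_0$ and on $\Omega_1$. Passing to a subsequence of $(\gamma_n)$, which preserves ($\dagger$), we may assume that both sets contain points of every level.

\smallskip
\emph{Step 2: a thin interval containing $\gamma$.}
For $n\geq1$, let $S_n$ consist of the points of $\Omega_{n\bmod2}$ of level $n$ or $n+1$. Apply Lemma~\ref{L:Zigzag} with $\delta=1$ and $a_n=\gamma_n$. The resulting edge $\ell$ joins $\Omega_0$ to $\Omega_1$, so $\gamma\vee\ell^A>\gamma$. By maximality, $\gamma\vee\ell^A$ belongs to a thin interval $[\theta,\beta]\subseteq A$ with $\theta$ finitely generated. Let $U$ be its main block, let $Q$ be the union of the non-singleton $\theta$-blocks in $U$, and put $X=U\setminus Q$.

We have $\theta\leq\gamma_n\vee\ell^A$ for some $n$, hence $\theta\leq\sigma_k$ for some $k$. The level is bounded on each $\sigma_k$-block, and it is at most $k$ on the $\sigma_k$-block containing the base points. So a block open at $k$ is not contained in a $\theta$-block. Since $\gamma\leq\beta$, such a block is contained in $U$. Using ($\dagger$), choose $N\geq k$ so large that
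\begin{itemize}
\item every point of $Q$ has level at most $N$;
\item only finitely many blocks open at $N$ meet $Q$, and these are always open.
\end{itemize}
Then every block open at $N$ has at least two points in $X$, and an always open block has infinitely many. Put $\alpha=\gamma\wedge\theta$. This is a member of $A$, and $\alpha\leq\gamma_N$, because all the points of $Q$ and of $\Omega\setminus U$ have level at most $N$. The points of $X$ are $\theta$-isolated, hence $\alpha$-isolated.

\smallskip
\emph{Step 3: free edges.}
Call an edge $e$ \emph{free} if $e\vee\alpha\in A$. Recall that $e\vee\theta\in A$ for every edge $e\subseteq U$. An edge $e\leq\gamma$ with an endpoint in $X$ is free, because $e\vee\alpha=(e\vee\theta)\wedge\gamma$. For $p,q\in X$, write $p\approx q$ if $p=q$ or $\gen{p,q}$ is free. This is an equivalence relation, since for distinct $p,q,r\in X$,
\[
\gen{p,r}\vee\alpha=(\gen{p,q}\vee\gen{q,r}\vee\alpha)\wedge(\gen{p,r}\vee\theta).
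\]

Let $V_n$ be the union of the blocks open at $n$. We claim that $X\cap V_n$ lies in a single $\approx$-class for some $n\geq N$. Otherwise we can choose pairwise disjoint edges $\gen{p_j,q_j}\leq\gamma$ in $X$, for $j\geq1$, with $p_j\not\approx p_{j+1}$. Indeed, once finitely many points are chosen and $n$ is large, each block open at $n$ is always open or contains none of them, so it has two unused points in $X$.

Let $D$ be the set of all the $p_j$ and $q_j$. Apply Lemma~\ref{L:Zigzag} with $\delta=\alpha\vee\gen{D}$, $S_j=\{p_j\}$, and $a_j=\alpha\vee\gen{p_j,q_j}$. We obtain an edge $\ell'=\gen{p_m,p_{m+1}}$ such that
\[
(\ell')^A\leq\delta\wedge(\ell'\vee\theta)=\ell'\vee\alpha.
\]
So $\ell'$ is free, a contradiction. The claim is proved. Fix such an $n$, and put $V=V_n$.

Every edge $\gen{p,q}\subseteq V$ is free. We know this if $p,q\in X$. Otherwise we use the identity
\[
\gen{p,q}\vee\alpha=(\gen{p,r}\vee\gen{r,q}\vee\alpha)\wedge(\gen{p,r'}\vee\gen{r',q}\vee\alpha),
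\]
valid for distinct $r,r'\in X\setminus\{p,q\}$. If $p\in Q$ and $q\in X$, take $r$ and $r'$ in the block of $p$, which is always open. If $p,q\in Q$, take any $r,r'\in X\cap V$ and use the previous case.

Consequently, the interval $[\gamma_n,\gamma_n\vee\gen{V}]$ is contained in $A$, and it contains $\gamma$. Write $\gamma_n=c^A$ with $c$ finite. As $\gamma_n\leq c\vee\theta$, all the points of $V$ outside $Q\cup\supp c$ are $\gamma_n$-isolated. By the choice of $N$, the set $Q\cap V$ meets only finitely many $\gamma_n$-blocks. So the interval is thin and $\gamma$ is tame, a contradiction.
\end{proof}

\section{Embedding amalgams of countable partition lattices}

We no longer assume that the amalgam embeds.

\begin{lemma}\label{L:Rank}
Assume \textup{(C1)} and \textup{(C3)}. For each $\alpha\in A$ there is a finite set $W$ with the following property. If $b\in A$, $b\geq\alpha$, and $b|_W=\alpha|_W$, then every finitely generated element of $A$ below $b$ lies below $\alpha\vee c$ for some finite $c$.
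\end{lemma}

\begin{proof}
Suppose otherwise, and put $W_0=\es$. Given a finite set $W_k$, choose $b_k\geq\alpha$ in $A$ with $b_k|_{W_k}=\alpha|_{W_k}$, and an edge $e_k\leq b_k$ such that $e_k^A\nleq\alpha\vee c$ for every finite $c$. Put $c_k=f(e_0)\vee\dots\vee f(e_k)$, and choose a finite $W_{k+1}\supseteq W_k\cup\supp c_k$ with $e_k^A|_{W_{k+1}}\nleq\alpha\vee c_k$. The $e_k$ are distinct, since $e_j^A|_{W_{k+1}}\leq\alpha$ for $j>k$.

We have $\alpha\vee c_{k+1}\leq b_{k+1}\vee c_k$. So by \eqref{Eq:Mod}, the relations $\alpha\vee c_{k+1}$ and $\alpha\vee c_k$ agree on $W_{k+1}$. Hence $y=\alpha\vee\bigvee_jc_j$ agrees with $\alpha\vee c_k$ on $W_{k+1}$. Thus $f(e_k)\leq y$ and $e_k^A\nleq y$ for all $k$, contrary to (C3).
\end{proof}

\begin{lemma}\label{L:Suff}
If $A$ satisfies \textup{(C1)--(C3)}, then the amalgam of any finite number of copies of $\Eq\Omega$ over $A$ embeds into $\Eq\Omega$.
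\end{lemma}

\begin{proof}
We apply Lemma~\ref{L:Crit} with $\mu=\aleph_0$.

\smallskip
\emph{Condition \textup{(a)} for ideals.}
By (C1), the components of $\cI(\iota_ix)$ are empty or principal. So it suffices to prove that a family of empty or principal ideals $\dnw x_i$ generates an o-ideal of the same kind. If no $x_i$ lies above $0_A$, the family is already an o-ideal. Otherwise we may assume that all the $x_i$ are defined and lie above $0_A$. Put
\[
a_0=0_A,\qquad a_{k+1}=\bigvee\nolimits_i(x_i\vee a_k)_A.
\]
If $a_{k+1}=a_k$, then the ideals $\dnw(x_i\vee a_k)$ form the required o-ideal.

By (C2), the $a_k$ eventually lie in a thin interval $[\alpha,\beta]\subseteq A$, with main block $V$. For large $k$, we have $(x_i\vee a_k)\wedge\beta\in A$ and $(x_i\vee a_k)_A\leq a_{k+1}\leq\beta$, so $(x_i\vee a_k)_A=(x_i\vee a_k)\wedge\beta$. In particular, $(x_i\vee a_k)|_V\leq a_{k+1}$. As $a_{k+1}$ and $a_k$ agree outside $V$, it follows from \eqref{Eq:Mod} that $(x_i\vee a_{k+1})|_V=a_{k+1}|_V$. Hence $a_{k+2}=a_{k+1}$.

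\smallskip
\emph{Condition \textup{(a)} for filters.}
Dually, given $x_i\leq1_A$, we must show that the descending sequence
\[
a_0=1_A,\qquad a_{k+1}=\bigwedge\nolimits_i(x_i\wedge a_k)^A
\]
is eventually constant. Let $\alpha$ be its meet. Choose a term $\gamma$ of the sequence that agrees with $\alpha$ on the set $W$ of Lemma~\ref{L:Rank}. As $\gamma$ is tame, it belongs to a thin interval $[\theta,\beta]\subseteq A$ with $\theta$ finitely generated, and so $\theta\leq\alpha\vee c$ for a finite $c$. Let $V$ be the main block, and let $Q$ be the union of the non-singleton $\theta$-blocks in $V$. Then $Q$ meets only finitely many $\alpha$-blocks, and $\gamma$ agrees with $\theta$ outside $V$. Hence, for all large $k$, we have $a_k\leq\gamma$, and $a_k$ agrees with $\alpha$ both on $Q$ and outside $V$.

For such $k$ and $z=x_i\wedge a_k$, we have $\alpha\leq z^A\leq(z\vee\theta)\wedge a_k$. On $V$, the last relation lies below $(z\vee\gen{Q})\wedge a_k=z\vee\alpha|_Q$. Therefore
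\[
a_{k+1}=\bigwedge\nolimits_i\bigl((x_i\wedge a_k)\vee\alpha|_Q\bigr)\quad\text{on }V.
\]
Let $C\subseteq V$ be a block of $a_k$. If $C$ misses $Q$, then all the later terms agree with $\bigwedge_ix_i$ on $C$. If $C$ meets $Q$, then $C\cap Q$ lies in one $\alpha$-block. The $a_{k+1}$-block containing it consists of the points of $C$ that are $x_i$-related to a point of $C\cap Q$ for every $i$. This block does not change at later steps, and the other $a_{k+1}$-blocks in $C$ miss $Q$. It follows that $a_{k+3}=a_{k+2}$.

\smallskip
\emph{Condition \textup{(b)}.}
If $\cF(u)$ has empty trace, then each nonempty component is $\upw x_i$ with $x_i\nleq1_A$, and $\cF(u)|_W$ has empty trace for all large $W$. Otherwise $\cF_i(u)=\upw x_i$, where $\gamma=x_i^A$ does not depend on $i$. Let $[\theta,\beta]\subseteq A$ be a thin interval containing $\gamma$, with $\theta$ finitely generated. Let $V$ be its main block, and let $Q$ be the union of the non-singleton $\theta$-blocks $Q_1,\dots,Q_m$ in $V$. Then $\gamma=x_i\vee\theta$. For all large $W$ we have $\theta\leq(x_i|_W)^A$, and thus $(x_i|_W)^A=x_i|_W\vee\theta$.

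Add finitely many points of $Q$ to such a set $W$, so that the following holds for every $i$. Whenever $x_i$ links some $Q_j$ to some $Q_{j'}$, or to a point of $W\setminus Q$, it does so by an edge inside $W$. Now let $p,q\in W\cap V$ be related by $\gamma$. A shortest path from $p$ to $q$ made of edges of $x_i$ and of $\theta$ has all its inner points in $Q$. So each of its $x_i$-edges can be replaced by one inside $W$ joining the same $\theta$-blocks. As $\gamma$ agrees with $\theta$ outside $V$, we obtain $x_i|_W\vee\theta=\gamma|_W\vee\theta$. Hence $(x_i|_W)^A$ does not depend on $i$, that is, $\cF(u)|_W$ is an o-filter.

\smallskip
\emph{Condition \textup{(c)}.}
Let $G$ consist of the maps
\[
g_W(i,c)=W\cup\supp c\cup\bigcup\{\supp f(e)\mid e\text{ is an edge below }c\wedge1_A\},
\]
for finite $W$. Given $T$, let $Y$ be the finite set of largest elements of the nonempty ideals $\cI_j(w)$, for $w\in T$. By (C3), we can choose $W$ so that for every $y\in Y$, the inequality $a|_W\leq y$ implies $a\leq y$ in two cases: when $a=0_A$, and when $a=e^A$ for an edge $e$ with $f(e)\leq y$.

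Suppose that $\cF_j(\iota_ic)|_{g_W(i,c)}$ meets $\cI_j(w)=\dnw y$, where $w\in T$. If $j=i$, then $c\leq y$. If $j\neq i$, then $c\leq1_A$ and $c^A|_{g_W(i,c)}\leq y$. By the choice of $W$, we get $0_A\leq y$ and $e^A\leq y$ for every edge $e\leq c$, so $c^A\leq y$. In both cases $\iota_ic\leq w$.
\end{proof}

\begin{theorem}\label{T:Main}
Let $\Omega$ be a countably infinite set and let $A$ be a sublattice of $\Eq\Omega$. The following are equivalent:
\begin{enumerate}
\item $(\Eq\Omega)\amalg_A(\Eq\Omega)$ embeds into $\Eq\Omega$.
\item The amalgam of $2^{\aleph_0}$ copies of $\Eq\Omega$ over $A$ embeds into $\Eq\Omega$.
\item $A$ satisfies \textup{(C1)}, \textup{(C2)}, and \textup{(C3)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{L:Nec} and~\ref{L:Tame} show that (1) implies (3). Lemmas~\ref{L:Suff} and~\ref{L:Berg} show that (3) implies (2). Finally, the amalgam in (1) is a retract of the one in (2).
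\end{proof}

\begin{corollary}\label{C:Finite}
Let $\Omega$ be countably infinite, and let $A$ be a sublattice of $\Eq\Omega$ that contains no copy of $\Eq\Omega$. Then $(\Eq\Omega)\amalg_A(\Eq\Omega)$ embeds into $\Eq\Omega$ if{f} $A$ is finite. This applies whenever $A$ has fewer than $2^{\aleph_0}$ elements, satisfies a nontrivial lattice identity, or satisfies either chain condition.
\end{corollary}

\begin{proof}
For finite $A$, use Theorem~\ref{T:Small}. Conversely, assume (C1)--(C3). An infinite thin interval is isomorphic to $\Eq\Omega$, so (C2) implies that $A$ satisfies the ascending chain condition. Thus all its members are finitely generated. A relation $x$ belongs to $A$ if{f} $0_A\leq x\leq1_A$ and $e^A\leq x$ for every edge $e\leq x$. Hence $A$ is compact in the topology of pointwise convergence, and it suffices to prove that each $\alpha\in A$ is isolated.

Since $\alpha$ is finitely generated, all the members of $A$ close to $\alpha$ lie above it. By Lemma~\ref{L:Rank}, those close enough belong to the set $Z$ of all $b\in A$ such that $\alpha\leq b\leq\alpha\vee c$ for some finite $c$. This set is closed under binary joins, so it has a largest element. As each interval $[\alpha,\alpha\vee c]$ is finite, $Z$ is finite.
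\end{proof}

There are nevertheless many infinite sublattices over which the amalgam embeds. In the examples below, we enumerate the edges below $1_A$ and fix an ascending sequence of finite sets $W_k$ with union $\Omega$.

\begin{example}
Every sublattice $A$ that is a finite union of thin intervals $[\alpha_j,\beta_j]$ satisfies \textup{(C1)--(C3)}. This includes $[0,\gen{V}]$ and $[\gen{V},1]$, for every $V\subseteq\Omega$.
\end{example}

\begin{proof}
Each monotone sequence in $A$ has a tail in one of the intervals, which gives (C1) and (C2). Each $e^A$ has the form $e\vee\alpha_j$. So (C3) holds with $f(e)=e\vee e^A|_{W_k}$ for the $k$-th edge $e$.
\end{proof}

Our last example shows that such unions are not the only solutions, and that (C3) does not follow from the other two conditions.

\begin{example}
Let $V\subseteq\Omega$ be infinite and coinfinite, let $e_0,e_1,\dots$ be pairwise disjoint edges outside $V$, and let $z_0,z_1,\dots$ be distinct coatoms of $[0,\gen{V}]$. Then
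\[
A=[0,\gen{V}]\cup[\gen{V},1]\cup\{z_n\vee e_n\mid n<\omega\}
\]
is a sublattice satisfying \textup{(C1)} and \textup{(C2)}, and it is not a finite union of intervals. Condition \textup{(C3)} holds if the $z_n$ converge to $\gen{V}$. It fails if they are dense among the coatoms of $[0,\gen{V}]$.
\end{example}

\begin{proof}
It is straightforward that $A$ is a sublattice. The elements $z_n\vee e_n=e_n^A$ form an antichain, so (C1) and (C2) hold as in the previous example. No interval contained in $A$ contains two of these elements, because $z_n\vee e_n\vee e_m\notin A$ for $m\neq n$.

In the convergent case, put $f(e)=e\vee e^A|_{W_k}$ for the $k$-th edge $e$. If $e\subseteq V$, then $f(e)=e^A$. If $y$ lies above $f(e)$ for infinitely many other edges $e$, then $y\geq\gen{V}$; so $y\in A$, and (C3) holds at $y$.

In the dense case, let $f$ be arbitrary. The coatoms $z$ of $[0,\gen{V}]$ with $f(e_n)\leq z\vee e_n$ form a neighborhood of $z_n$. By the Baire Category Theorem, some coatom $z$, distinct from all the $z_n$, belongs to infinitely many of these neighborhoods. Then (C3) fails at $y=z\vee\bigvee_ne_n$.
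\end{proof}

For uncountable $\Omega$, we do not have a criterion for an individual sublattice $A$ with $\kappa^{\card A}>\kappa$. Any such criterion must take cardinal arithmetic into account. Indeed, by Theorem~\ref{T:Sharp}, the amalgam of two copies of $\Eq\omega_1$ over each of its countable sublattices embeds into $\Eq\omega_1$ if{f} the Continuum Hypothesis holds.

\end{document}
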